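# Regular Tree Languages and the Wagner Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare regular languages of infinite trees with regular ω-languages by means of continuous (Wadge) reductions. A reduction from words to trees is a strategy that builds a tree while looking arbitrarily far ahead in the opponent's word. We show that it can always be replaced by a finite-state strategy of constant delay, and that reducibility is decidable in both directions. Hence one can decide whether a regular tree language belongs to a given class of the Wagner hierarchy, for example to a given finite level of the difference hierarchy over $\Sigma^0_2$. Previous decidability results for arbitrary regular tree languages reached only the first of these levels. Moreover, every regular tree language that is a Boolean combination of $\Sigma^0_2$ sets is definable in weak monadic second-order logic. We also show that decidability is lost when the word and the tree are related by an arbitrary monadic second-order formula.

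## 1. Introduction

The Wadge order is the finest standard measure of topological complexity: a set $U$ is below a set $V$ if it is the preimage of $V$ under a continuous map. On regular languages of infinite words this order is completely understood. It is decidable and has height $\omega^\omega$, and the resulting classification is known as the Wagner hierarchy [Wag79].

Locating a regular language of infinite *trees* in the Wadge order is a long-standing open problem. It is solved for deterministic automata [Mur08], and for Büchi automata one can decide whether the language is Borel [SW16]. For arbitrary regular tree languages, algorithms are known for the finite Wadge levels, the Boolean combinations of open sets and the class $\Delta^0_2$ [BP12, BCPS19], and for the classes $\Sigma^0_2$ and $\Pi^0_2$ [CMS17]. To our knowledge no higher level has been shown decidable, not even the class of differences of two $\Sigma^0_2$ sets.

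Here we treat all classes of the Wagner hierarchy at once. It is convenient to view a reduction of a word language $W$ to a tree language $L$ as a strategy. Player I writes a word $x$. Player O writes a tree $t$, and she may wait for any finite number of letters before she labels a node. She wins if $x\in W\iff t\in L$.

Games of this kind, with a word in place of the tree, were solved by Holtmann, Kaiser and Thomas [HKT12], who extended a theorem of Hosch and Landweber [HL72]. Their idea is to let the opponent move in blocks so long that a continuous strategy answers one block at a time, and to retain of the lookahead only its class in an equivalence of finite index. This gives a finite game, whose strategies have constant delay.

There are two obstacles to using this idea on trees. First, tree automata cannot be determinized. Player O has to justify her tree by a run, and the run may depend on the entire future of $x$. Second, all branches of the tree read the same word, whereas a finite game follows a single branch. We overcome both by choosing the blocks with more care. Each letter can be padded to a block in such a way that the next level of the run depends only on the past and on one of finitely many classes of the future. Player O can then carry along one run for each class, and the branches become independent.

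Our main result states that, for a regular ω-language $W$ and a regular tree language $L$, one can decide whether $W$ reduces to $L$ and whether $L$ reduces to $W$. In the first case there is a finite-state reduction of constant delay. In the second case $L$ is definable in weak monadic second-order logic (WMSO). It has been conjectured, following [Sku93], that all Borel regular tree languages are WMSO-definable, and we obtain this for the Boolean combinations of $\Sigma^0_2$ sets. We do not assume that $L$ is Borel, and all results are theorems of ZFC. The comparison of two arbitrary regular tree languages remains open.

The closest earlier work is that of Cavallari, Michalewski and Skrzypczak [CMS17]. For the class $\Sigma^0_2$ our finite game is essentially theirs, and they too derive weak definability from a strategy of the opponent. Games in which witnesses for membership are restarted go back to Louveau and Saint Raymond [LS87]. Our padding lemma is a Ramsey statement in the spirit of [CS84]. Martin's axiom has been used before to obtain measurability of regular tree languages (see the account in [GMMS17]).

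Section 2 fixes notation. In Section 3 we define operators with delay and bring ω-languages into a normal form. Sections 4–6 contain the proof of the main result: Section 4 constructs the blocks, Section 5 introduces the finite game, and Section 6 relates its winner to the existence of reductions. Section 7 shows that the result does not extend to synchronous specifications, and Section 8 lists open questions.

## 2. Preliminaries

We write $[n]$ for $\{0,\dots,n\}$. For a word $x=x_0x_1\cdots$, the prefix of length $s$ is $x_{<s}$ and the remaining suffix is $x_{\ge s}$. Regular ω-languages are given by *deterministic parity automata* (DPA). Their states are colored by numbers, and a run is accepting if the largest color seen infinitely often is even.

A *tree* over a finite alphabet $\Gamma$ is a map $t:\{0,1\}^*\to\Gamma$. The subtree at a node $v$ is $t_v$, and the *depth* of $v$ is $|v|$. A *parity tree automaton* $\mathcal A$ has a finite set $Q$ of colored states and transitions $\Delta\subseteq Q\times\Gamma\times Q\times Q$. We assume that there is a transition for each state and letter. A *run from $q$* on $t$ is a map $\rho:\{0,1\}^*\to Q$ with $\rho(\varepsilon)=q$ and $(\rho(v),t(v),\rho(v0),\rho(v1))\in\Delta$ for all $v$. It is *accepting* if every branch satisfies the parity condition. The trees with an accepting run from $q$ form the *regular* language $L(q)$.

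Throughout, $L$ is a regular tree language, and $\mathcal A$ is an automaton with states $q_+,q_-$ such that $L(q_+)=L$ and $L(q_-)$ is the complement $\overline L$. By Rabin's complementation theorem, such an $\mathcal A$ can be computed from any automaton for $L$, with exponentially many states and polynomially many colors (see [GTW02]).

In WMSO one quantifies over nodes and finite sets of nodes. These range over countable sets, so WMSO-definable tree languages are Borel.

We use the Büchi–Landweber Theorem [BL69]: in a game on a finite graph with an ω-regular winning condition, one player has a finite-memory winning strategy, and it can be computed.

Words and trees carry the Cantor topology. We write $U\le V$ if $U=f^{-1}(V)$ for a continuous map $f$, and call $U$ *self-dual* if $U\le\overline U$. Let $P_n\subseteq[n]^\omega$ be the set of words in which the largest letter occurring infinitely often is even. We need three standard facts.

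- **(W1)** If $U$ and $V$ are Borel, then $U\le V$ or $\overline V\le U$ (Wadge's Lemma, see [Kec95]).
- **(W2)** For $W\subseteq\Sigma^\omega$ with $0\in\Sigma$, let $W^+:=0^*(\Sigma\setminus\{0\})W$ and $W^-:=W^+\cup\{0^\omega\}$. If $W$ is Borel and self-dual, then $W^+$ and $W^-$ are not self-dual [Wad83].
- **(W3)** The sets $P_n$ are not self-dual, and $P_{n+1}\not\le P_n$. For $n\ge1$, one of $P_n,\overline{P_n}$ is complete for the $n$th level of the difference hierarchy over $\Sigma^0_2$, and the other for its dual. Every Boolean combination of $\Sigma^0_2$ sets, in particular every regular ω-language, reduces to some $P_n$ [Wag79, Sel98].

## 3. Operators and Record Conditions

In this section we describe the reductions that we aim at, and the word languages to which we may restrict ourselves.

### 3.1. Delay Operators

A *finite-state operator with delay $d$* is given by a finite set $M$, a map $\Sigma^d\to M$ and a map $M\times\Sigma\to\Gamma\times M\times M$. On input $x\in\Sigma^\omega$, the first map is applied to $x_{<d}$ and assigns a state to the root. At a node of depth $s$ in state $m$, the second map is applied to $(m,x_{s+d})$ and yields the label of the node and the states of its children. Such an operator is continuous.

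**Example 3.1.** Let $L$ consist of the trees with finitely many letters $1$ on the leftmost branch. Copying $x$ to this branch reduces $P_1$ to $L$ with delay $0$. Suppose that the automaton announces at each node of the branch whether another $1$ is still to come. Then the accepting run does not depend continuously on $x$. It can, however, be produced step by step if we are always told the largest letter of the remaining input.

### 3.2. Record Conditions

Let $x$ be a finite or infinite word over $[n]$. A *record* of $x$ is a letter that exceeds all earlier letters, and $\operatorname{rec}x$ is the set of records. By $\lim x$ we denote the largest letter occurring infinitely often, with $\lim x:=-1$ for finite $x$. The *profile* of $x$ is

$$\pi(x):=(\operatorname{rec}x,\ \lim x).$$

The profiles of infinite words form the set $\Pi$ of all pairs $(R,i)$ with $\emptyset\ne R\subseteq[n]$ and $0\le i\le\max R$. A word of profile $(R,i)$ begins with $\min R$, which we call the *first letter* of the profile. We have $\pi(ax)=a\cdot\pi(x)$, where

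$$a\cdot(R,i):=(\{a\}\cup\{r\in R\mid r>a\},\ i).$$

A *record condition* is a set $V\subseteq[n]^\omega$ such that membership of $x$ depends only on $\pi(x)$. The sets $P_n$ are examples.

**Lemma 3.2.** *Let $W$ be accepted by a DPA with $k$ states whose initial state lies on a cycle. One can compute a record condition $V$ with $n=O(k)$ such that $V\le W$, and such that $W\le V$ by a letter-to-letter finite-state transducer.*

*Proof.* Remove the unreachable states. Let $C_1,\dots,C_r$ be the strongly connected components that contain a cycle, numbered compatibly with reachability, so that $C_1$ contains the initial state.

We use the following normal form [NW98, CM99]. Without changing the language, the states can be recolored with colors up to some $m=O(k)$ so that each component $C$ has this property: its colors lie in an interval $I_C$, and there is a state $p_C\in C$ which, for each $i\in I_C$, lies on a cycle with largest color $i$. Let $w_{C,i}$ be the label of this cycle, read from $p_C$.

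Let $n:=m+r$. While reading $x\in[n]^\omega$ we keep a *current component*, initially $C_1$. If a record $m+j$ appears and $C_j$ is reachable from the current component, then $C_j$ becomes current. The final component $C$ depends only on $\operatorname{rec}x$. We put $x$ into $V$ if the element of $I_C$ nearest to $\lim x$ is even.

To reduce $W$ to $V$, run the DPA. Output $m+j$ when the run enters $C_j$, and the color of the new state in all other steps.

To reduce $V$ to $W$, start with a word leading to $p_{C_1}$, and walk to $p_C$ whenever a component $C$ becomes current. For each input letter $a$, output $w_{C,i}$, where $C$ is current and $i$ is the element of $I_C$ nearest to $a$. Since $i$ is monotone in $a$, the largest color seen infinitely often is the element of $I_C$ nearest to $\lim x$. ∎

## 4. Padding Letters to Blocks

We now take the first step in the proof of the main result. We stretch the letters of Player I to blocks, in such a way that a given quantity depends on the future only through its profile.

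**Definition 4.1.** A *padding* is a map $e:[n]^*\to[n]^*$ such that $e(\varepsilon)=\varepsilon$ and, for all words $y$ and letters $a$,

$$e(ya)=e(y)\,a\,w\quad\text{for some }w\in[a]^*.$$

It extends to a continuous map on infinite words.

A padding inserts after each letter only letters that are not larger, so it preserves profiles. Paddings are closed under composition. Moreover, for each $y$ the map $g$ defined by $e(yz)=e(y)g(z)$ is again a padding.

In this section we work under the following hypothesis, which will be removed in Section 6.

**(B)** Every $\mathbf\Sigma^1_2$ subset of $[n]^\omega$, for every $n$, has the Baire property.

A *coloring* is a map $\chi$ from the finite and infinite words over $[n]$ to a finite set, such that the infinite words of each color form a $\mathbf\Sigma^1_2$ set. This property is preserved by restriction to a smaller alphabet and by composition with continuous maps.

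**Lemma 4.2.** *Assume (B). For each coloring $\chi$ there is a padding $e$ such that $\chi(e(x))$ depends only on $\pi(x)$, for all finite and infinite words $x$.*

*Proof.* We use induction on $n\ge-1$. For $n=-1$ the only word is the empty one. Let $n\ge0$, and call a word *low* if it does not contain $n$.

Let $\gamma=(\gamma_{-1},\dots,\gamma_{n-1})$ be a tuple of colors. A finite word $u$ is *$\gamma$-ready* if there is a padding $e_u$ of low words such that

$$\chi(u\,e_u(z))=\gamma_{\lim z}\quad\text{for all finite and infinite low words }z.$$

Every finite word $u$ has an extension that is ready for some $\gamma$. For $n=0$ we can take $u$ itself. For $n>0$, apply the induction hypothesis to $z\mapsto\chi(uz)$ and obtain a padding $g$. If $a$ is the letter $n-1$, then $\pi(az)=(\{a\},\lim z)$ for all low $z$. Hence $u\,g(a)$ is ready.

Call $u$ *stable with value* $(\gamma_{-1},\dots,\gamma_n)$ if

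1. every finite extension of $u$ has a $(\gamma_{-1},\dots,\gamma_{n-1})$-ready extension, and
2. the words of color $\gamma_n$ are comeager in $u[n]^\omega$.

Every finite word has a stable extension. Indeed, the set of tuples for which $u$ has a ready extension is finite and non-empty, and it can only shrink when $u$ is extended. Once it no longer shrinks, each of its members satisfies (1). By (B), a further extension satisfies (2) for some color.

For each finite low word $y$, fix a stable extension $y^*$ of $yn$ and a value $\operatorname{val}(y)$ of $y^*$. Color each finite low word $y$ by $(\chi(y),\operatorname{val}(y))$ and each infinite one by $\chi$. The induction hypothesis gives a padding $g$ for this coloring.

We define $e$ to agree with $g$ on low words. Suppose that the first letter $n$ occurs after the low word $y$. Then we extend the output $g(y)$ to $g(y)^*$. Let $(\gamma_{-1},\dots,\gamma_n):=\operatorname{val}(g(y))$, and fix dense open subsets $U_1,U_2,\dots$ of $g(y)^*[n]^\omega$ whose intersection has color $\gamma_n$. At the $j$th occurrence of $n$, including the first, we proceed as follows. We extend the output until all its infinite continuations lie in $U_j$. Then we extend it to a $(\gamma_{-1},\dots,\gamma_{n-1})$-ready word $u$, and we treat the subsequent low letters by $e_u$. Arbitrary letters are inserted only after the letter $n$, so $e$ is a padding.

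If $x$ is low, then $\chi(e(x))$ depends only on $\pi(x)$, by the choice of $g$. Otherwise $x=ynz$ with $y$ low. If $n$ occurs infinitely often, then $e(x)$ lies in all $U_j$ and has color $\gamma_n$. If not, then the last ready word shows that $e(x)$ has color $\gamma_{\lim x}$. In both cases the color is determined by $\lim x$ and $\operatorname{val}(g(y))$. The latter depends only on $\pi(y)=(\operatorname{rec}x\setminus\{n\},-1)$. ∎

Next, we treat one coloring per letter.

**Proposition 4.3.** *Assume (B), and let $\chi_0,\chi_1,\dots$ be colorings. There is a padding $e$ such that, for all $s$ and all infinite words $x$, the color $\chi_s(e(x))$ depends only on $x_{<s}$ and $\pi(x_{\ge s})$.*

*Proof.* Let $e_0$ be the identity. Given $e_s$, apply Lemma 4.2 to $z\mapsto\chi_s(e_s(yz))$ for each $y\in[n]^s$, and call the resulting padding $g^y$. Let $g_s$ be the padding that fixes all words of length at most $s$ and maps $yz$ to $y\,g^y(z)$. Put $e_{s+1}:=e_s\circ g_s$. Then $\chi_s(e_{s+1}(yz))$ depends only on $y$ and $\pi(z)$.

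Since $g_r$ fixes the words of length at most $r$, the word $e_r(y)$ is the same for all $r\ge|y|$. This defines a padding $e$. For the same reason, the compositions $g_{s+1}\circ\dots\circ g_r$ converge to a padding $g$, and $e=e_{s+1}\circ g$. For $|y|=s$ we have $g(yz)=yz'$, where $z'$ is the image of $z$ under a padding. Hence $\pi(z')=\pi(z)$, and the claim follows. ∎

## 5. The Profile Game

In this section we introduce a finite game in which no lookahead occurs. It follows one branch of the tree, and Player O maintains one state of $\mathcal A$ for each profile that the rest of the word may have.

Let $V\subseteq[n]^\omega$ be a record condition. A position of the *profile game* $G(V)$ is a map $\alpha:\Pi\to Q$. The initial position $\alpha_0$ maps the profiles of words in $V$ to $q_+$, and the other profiles to $q_-$. A round from position $\alpha$ has three steps.

1. Player I chooses a letter $a\in[n]$.
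2. Player O chooses a letter $b\in\Gamma$ and, for each $\theta\in\Pi$ with first letter $a$, a transition $(\alpha(\theta),b,q^0_\theta,q^1_\theta)$.
3. Player I chooses a direction $h\in\{0,1\}$.

The new position is given by $\alpha'(\theta):=q^h_{a\cdot\theta}$. A play produces a word $x\in[n]^\omega$ and positions $\alpha_0,\alpha_1,\dots$. Player O wins if the sequence of states

$$\alpha_s(\pi(x_{\ge s})),\qquad s=0,1,\dots$$

satisfies the parity condition.

This winning condition is ω-regular. Indeed, the profiles $\theta_s=\pi(x_{\ge s})$ form the only sequence such that $\theta_s=x_s\cdot\theta_{s+1}$ for all $s$ and such that some profile $(\{i\},i)$ occurs infinitely often. If $\mathcal A$ has $c$ colors, then a Büchi automaton with $O(c|\Pi|)$ states can guess this sequence and check the parity condition.

Determinizing this automaton turns $G(V)$ into a parity game with $O(c|\Pi|)$ colors. The number of its vertices, and hence the time needed to solve it, is exponential in a polynomial in $c$, $|\Pi|$ and $\log|\mathcal A|$ (see [GTW02]).

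**Proposition 5.1.** *If Player O wins $G(V)$, then $V\le L$ by a finite-state operator with delay $0$.*

*Proof.* Fix a finite-memory winning strategy. Given $x$ and a node $v$ of depth $s$, let Player I play the letters $x_0,\dots,x_s$ and the directions of $v$. Let $\alpha_v$ be the position at the start of round $s$, and let $t(v)$ be the letter chosen by Player O in that round. The map $x\mapsto t$ is a finite-state operator with delay $0$, whose states consist of a position and a memory state.

Put $\rho(v):=\alpha_v(\pi(x_{\ge|v|}))$. Since $\pi(x_{\ge s})=x_s\cdot\pi(x_{\ge s+1})$, this is a run on $t$. It starts in $q_+$ if $x\in V$, and in $q_-$ otherwise. Each branch corresponds to a play won by Player O, so $\rho$ is accepting. ∎

## 6. Connecting Reductions and the Profile Game

We first prove the converse of Proposition 5.1. Then we show that a win of Player I makes $L$ definable in WMSO. Together these yield the main result.

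To remove hypothesis (B) we use three results from set theory (see [Jec03, Kec95]).

- There is a forcing extension of the universe satisfying Martin's axiom and $2^{\aleph_0}>\aleph_1$, and in such a model (B) holds [MS70].
- A $\Pi^1_2$ statement with real parameters has the same truth value in the universe and in its forcing extensions (Shoenfield).
- Every $\mathbf\Pi^1_1$ relation contains a $\mathbf\Pi^1_1$ function with the same domain (Kondô).

**Theorem 6.1.** *Let $V$ be a record condition. Then $V\le L$ if and only if Player O wins $G(V)$.*

*Proof.* One direction is Proposition 5.1. For the other, let $f$ be a continuous reduction of $V$ to $L$.

We first argue that we may assume (B). The map $f$ is coded by a real. That it is a reduction can be stated as follows: for all $x$ and $\rho$, if $\rho$ is a run on $f(x)$ from $q_-$ and $x\in V$, or from $q_+$ and $x\notin V$, then some branch of $\rho$ is rejecting. This is a $\Pi^1_2$ statement, so it remains true in an extension satisfying (B). The statements that $L(q_+)$ and $L(q_-)$ are complementary, and that Player O wins $G(V)$, are decided by algorithms. Hence they have the same truth value in both models, and we can argue in the extension.

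The pairs $(x,\rho)$ such that $\rho$ is an accepting run on $f(x)$ from $\alpha_0(\pi(x))$ form a $\mathbf\Pi^1_1$ relation with domain $[n]^\omega$. Let $x\mapsto\rho_x$ be a $\mathbf\Pi^1_1$ function contained in it. For infinite $x$, let $\chi_s(x)$ consist of $f(x)$ up to depth $s$ and $\rho_x$ up to depth $s+1$. Give all finite words one further color. Then each $\chi_s$ is a coloring.

Let $e$ be the padding from Proposition 4.3, and put $t^x:=f(e(x))$ and $\rho^x:=\rho_{e(x)}$. As $e$ preserves profiles, $\rho^x$ is an accepting run on $t^x$ from $\alpha_0(\pi(x))$. Moreover:

$(*)$ For $|y|=s$, the tree $t^{yz}$ up to depth $s$ and the run $\rho^{yz}$ up to depth $s+1$ depend only on $y$ and $\pi(z)$.

For the tree we can say more. Let $a$ be the first letter of $z$. The words $a^jz$ all have profile $\pi(z)$, and they converge to $a^\omega$. By $(*)$ and continuity, $t^{yz}$ agrees with $t^{ya^\omega}$ up to depth $s$. So this part of the tree depends only on $ya$.

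We now define a strategy for Player O. Suppose that Player I has played the letters $y$ and the directions $v$, where $|y|=|v|=s$. She maintains the invariant

$$\alpha_s(\pi(z))=\rho^{yz}(v)\quad\text{for all infinite words }z,$$

which holds at the start. When Player I chooses $a$, she chooses the letter $t^{ya^\omega}(v)$. For each $\theta$ with first letter $a$, she takes the transition that $\rho^{yz}$ uses at $v$, where $z$ is any word of profile $\theta$. By $(*)$ this does not depend on $z$, and by the preceding paragraph the move is legal. After the direction $h$ we have

$$\alpha_{s+1}(\pi(z'))=q^h_{\pi(az')}=\rho^{yaz'}(vh),$$

so the invariant is preserved.

In a play with word $x$, the states $\alpha_s(\pi(x_{\ge s}))$ are therefore those of $\rho^x$ along a branch. Hence Player O wins. ∎

We turn to the case that Player I wins $G(P_n)$. He then wins in particular if the transition that Player O chooses for $(R,i)$ depends only on $\max R$ and $i$. Under this restriction the game takes the following form, which we call the *reduced game of height $n$*.

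A position assigns a state $\alpha(j,i)$ to each pair with $0\le i\le j\le n$. In a round with letter $a$, Player O chooses a tree letter and transitions for the pairs with $j\ge a$. The pair $(j,i)$ takes its new state from the transition chosen for $(\max(a,j),i)$. Player O wins if the states of the pair $(i,i)$, for $i=\lim x$, satisfy the parity condition. This does not depend on any finite part of the play.

We call a position *fresh with states $q_0,\dots,q_n$* if $\alpha(j,i)=q_i$ for all pairs. The initial position is fresh, and so is the position after each round with letter $n$.

For an induction on $n$ we need strategies of Player I that may inspect a fixed tree. A *refuter* of height $n$ has a finite memory set $M$. A *configuration* is a memory state together with a position. For each tree $t$ and node $v$, the refuter specifies

- a set of configurations that are *valid* at $v$,
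- for each valid configuration, a letter $a\in[n]$, and
- for each valid configuration and each answer of Player O with tree letter $t(v)$, a direction $h$ and a new memory state, such that the resulting configuration is valid at $vh$.

Each of these finitely many items must be defined by a WMSO formula with free variable $v$. Furthermore, Player O must lose every play that starts in a valid configuration, follows the refuter, and takes its tree letters from $t$.

An *exclusion* is a family $(\beta_q(v))_{q\in Q}$ of WMSO formulas such that $t\models\beta_q(v)$ implies $t_v\notin L(q)$. In this case we say that $(v,q)$ is *excluded* in $t$.

**Lemma 6.2.** *For each refuter of height $n$ one can construct an exclusion with the following property. Whenever a configuration is valid at $v$ and its position is fresh with states $q_0,\dots,q_n$, one of the pairs $(v,q_0),\dots,(v,q_n)$ is excluded.*

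*Proof.* For $n=0$, exclude $(v,q)$ if some configuration valid at $v$ has $\alpha(0,0)=q$. This is correct, since Player O would win by following an accepting run from $q$ on $t_v$.

Let $n>0$. Call the pairs $(n,i)$ *high* and the other pairs *low*. Fix a tree $t$. We split Player O into two players, High and Low, who play against each other from a valid configuration. If the refuter's letter is $n$, then Low wins. Otherwise Low chooses the transitions for the low pairs, High chooses those for the high pairs, and the refuter determines the next configuration. A valid configuration is *blocked* at $v$ if High can keep the play going forever.

If a configuration is not blocked, then Low can force the letter $n$, and by König's Lemma within a bounded number of rounds. This is witnessed by a finite set $F$ of valid configurations at nodes that contains the given one. Each member of $F$ must either have the letter $n$, or admit a move of Low after which all moves of High lead into $F$. Hence being blocked is WMSO-definable.

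We obtain a refuter of height $n-1$ as follows. It stores the states of the high pairs in its memory, and its valid configurations are the blocked ones. Given transitions for the low pairs, it adds the first choice of high transitions that leads to a blocked configuration, and then it acts as the original refuter. In rounds with a letter below $n$, low pairs take their states from low pairs. So the plays of the new refuter are plays of the original one, with the same winner. By induction there is an exclusion $\beta'$ for it.

Call $(v,q)$ *alive* if some run from $q$ on $t_v$, accepting or not, avoids all pairs excluded by $\beta'$. By König's Lemma, $(v,q)$ is not alive if and only if it belongs to a finite set $F$ of pairs with the following property. Each $(w,p)\in F$ is excluded by $\beta'$, or else every transition $(p,t(w),p^0,p^1)$ has $(w0,p^0)\in F$ or $(w1,p^1)\in F$. So being alive is WMSO-definable.

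We now exclude

- (a) all pairs that are not alive, and
- (b) the pair $(v,q_n)$, whenever a configuration valid at $v$ is fresh with states $q_0,\dots,q_n$ and all of $(v,q_0),\dots,(v,q_{n-1})$ are alive.

The required property holds by definition, and it remains to show that this is an exclusion. Case (a) is correct because an accepting run avoids the pairs excluded by $\beta'$.

In case (b), suppose that there is an accepting run $\rho_n$ from $q_n$ on $t_v$. For $i<n$, choose a run $\rho_i$ from $q_i$ that avoids the pairs excluded by $\beta'$. We build a play in which each high pair $(n,i)$ follows $\rho_i$.

Assume that the play has reached a node $w$ in a configuration that is fresh, with the states of $\rho_0,\dots,\rho_n$ at $w$. This is so at the start. If the configuration were blocked, it would be fresh and valid for the refuter of height $n-1$. Then $\beta'$ would exclude the state of some $\rho_i$ at $w$ with $i<n$, contrary to the choice of $\rho_i$. Hence Low can force the letter $n$. After that round the configuration is fresh again, with the states of $\rho_0,\dots,\rho_n$ at the new node.

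Repeating this, we obtain a play in which $n$ occurs infinitely often and the pair $(n,n)$ follows $\rho_n$. Player O wins this play, a contradiction. ∎

**Proposition 6.3.** *If some regular ω-language does not reduce to $L$, then $L$ is WMSO-definable.*

*Proof.* By (W3) we have $P_n\not\le L$ for some $n$. By Proposition 5.1, Player I wins $G(P_n)$, and he has a finite-memory winning strategy. It is a refuter for the reduced game: declare valid, at all nodes, the configurations reachable in plays consistent with it.

The initial position is fresh with states in $\{q_+,q_-\}$. So the exclusion $\beta$ from Lemma 6.2 excludes $(\varepsilon,q_+)$ or $(\varepsilon,q_-)$ in every tree. It never excludes the state that accepts the tree. Hence $L$ is defined by $\beta_{q_-}(\varepsilon)$. ∎

We can now state and prove the main result.

**Theorem 6.4.** *Let $W$ be given by a DPA with $k$ states, and let $L$ be given by a parity tree automaton.*

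1. *It is decidable whether $W\le L$. If so, there is a finite-state reduction with delay $k$.*
2. *It is decidable whether $L\le W$. If so, $L$ is WMSO-definable.*

*Both problems are in 2ExpTime, and in ExpTime for each fixed $W$.*

*Proof.* (1) Consider the minimal words $u$ that lead the DPA to a state on a cycle. They are shorter than $k$, and every infinite word begins with exactly one of them. So $W\le L$ if and only if $u^{-1}W\le L$ for all these $u$, and there are at most $k$ different languages $u^{-1}W$. By Lemma 3.2 and Theorem 6.1, each of these questions is decided by a profile game.

If Player O wins all these games, we compose the transducers of Lemma 3.2 with the operators of Proposition 5.1. An operator with delay $k$ can read off $u$ at the start and keep the following letters in a buffer. The time bounds follow from Section 5, since $|\Pi|=2^{O(k)}$.

(2) First let $W$ be non-self-dual. We claim that

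$$L\le W\iff\overline W\not\le L.$$

If $L\le W$ and $\overline W\le L$, then $W$ is self-dual. Conversely, if $\overline W\not\le L$, then $L$ is Borel by Proposition 6.3, and (W1) gives $L\le W$. So part (1) decides the question.

For arbitrary $W$, we have $L\le W$ if and only if $L\le W^+$ and $L\le W^-$. One direction is clear. For the other, let $f$ and $g$ be the two reductions. No tree is mapped to $0^\omega$ by both, since it would then lie both outside and inside $L$. So we can wait until one of them writes a letter other than $0$, and copy the rest of its output.

By (W2), this reduces the self-dual case to the previous one. Self-duality of $W$ is decided by part (1), applied to the language of trees whose leftmost branch is in $\overline W$.

Finally, let $L\le W$. By (W3) we have $L\le P_n$ for some $n$, and therefore $P_{n+1}\not\le L$. Proposition 6.3 shows that $L$ is WMSO-definable. ∎

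**Corollary 6.5.** *For each $n\ge1$, it is ExpTime-complete to decide whether the language of a parity tree automaton belongs to the $n$th level of the difference hierarchy over $\Sigma^0_2$. The same holds for the dual class. Every regular tree language that is a Boolean combination of $\Sigma^0_2$ sets is WMSO-definable.*

*Proof.* By (W3) and Theorem 6.4, only hardness remains to be shown. Let $W\in\{P_n,\overline{P_n}\}$ be complete for the class. Universality of tree automata is ExpTime-hard [Sei90].

Given a regular tree language $K$, let $L$ consist of the trees whose left subtree is in $K$, or whose right subtree spells a word of $\overline W$ on its leftmost branch. (Use pairs of letters as labels.) If $K$ is universal, then so is $L$, and $L\le W$. Otherwise $\overline W\le L$, and hence $L\not\le W$. ∎

## 7. Lookahead in Synchronous Specifications

In the games considered so far, the word and the tree are tested separately. The theorem of [HKT12] covers all regular relations between two words. We show that it has no counterpart for relations between a word and a tree. Such a relation is *regular* if it is definable in monadic second-order logic, with the word written along the leftmost branch of the tree.

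A *lossy counter machine* has finitely many control states and counters, and instructions that increment a counter, decrement it, or test it for zero. Before and after each instruction, the counters may decrease arbitrarily. Some instructions are *accepting*. It is undecidable whether there is a run from the initial state, with all counters zero, that executes accepting instructions infinitely often [May03, Sch10].

**Theorem 7.1.** *Given a regular relation $R$ between words and trees, it is undecidable whether there is a continuous map $f$ with $(x,f(x))\in R$ for all $x$.*

*Proof.* Take a lossy counter machine. For each state and counter, add a non-accepting instruction that decrements the counter and keeps the state. This does not change the answer, and if there is an accepting run, then there is now one without losses.

Trees are labeled by instructions and by the symbols *kill* and *blank*. Let $s_1<s_2<\cdots$ be the positions of the letter $1$ in $x\in\{0,1\}^\omega$. The *$j$th instruction* of $t$ is the label of $0^{s_j}$. We call $j$ a *$c$-token* if this instruction increments the counter $c$. The token is *dead* if some node $0^{s_j}10^r$ is labeled *kill*, and *live* otherwise. Let $(x,t)\in R$ if the following conditions hold.

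1. The instructions of $t$ form a path from the initial control state.
2. If $x$ has infinitely many letters $1$, then infinitely many of the instructions are accepting.
3. If $x$ has finitely many letters $1$, then for each counter $c$ the number of dead $c$-tokens has the same parity as the number of instructions decrementing $c$. Moreover, if the last instruction tests $c$ for zero, then all $c$-tokens are dead.

This relation is regular.

Given an accepting run without losses, write its $j$th instruction at $0^{s_j}$. If it decrements $c$, choose a live $c$-token and kill it at depth $s_j$. Label all other nodes *blank*. The live tokens always count the values of the counters, so this continuous map satisfies $R$.

Conversely, let $f$ be continuous and satisfy $R$. We define words $y_j$ with $j$ letters $1$, starting from $y_0:=\varepsilon$, and put $t^j:=f(y_j0^\omega)$. By continuity there is an $r$ such that all inputs beginning with $y_j0^r$ yield trees that agree with $t^j$ on its $j$ instructions and on one *kill* node for each dead token. Let $y_{j+1}:=y_j0^r1$.

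Then the instructions of $t^{j+1}$ extend those of $t^j$, and dead tokens stay dead. Let $\nu_j(c)$ be the number of live $c$-tokens in $t^j$, and consider instruction $j+1$.

- If it increments $c$, then $\nu_{j+1}(c)\le\nu_j(c)+1$. In all other cases $\nu_{j+1}(c)\le\nu_j(c)$.
- If it decrements $c$, then by the parity condition another $c$-token has died, so $\nu_{j+1}(c)\le\nu_j(c)-1$.
- If it tests $c$ for zero, then $\nu_{j+1}(c)=0$.

So the $\nu_j$ describe a lossy run. It is accepting by condition (2), applied to the limit of the words $y_j$. ∎

## 8. Conclusion

We have shown that a continuous reduction from a regular ω-language to a regular tree language can be made finite-state, with constant delay. As a consequence, membership of regular tree languages in each class of the Wagner hierarchy is decidable, and all regular tree languages in these classes are weakly definable.

Several questions remain. Our algorithm tests one level at a time. To decide whether a language is a Boolean combination of $\Sigma^0_2$ sets, one would need a computable bound on the levels that have to be tested. For the class $\Sigma^0_3$, the natural analogue of a profile ranges over a set that grows during the play, and we do not know how to bound it. Finally, the Wadge order between two arbitrary regular tree languages is still open. Theorem 7.1 shows that it cannot be decided by a general procedure for the synthesis of continuous operators on trees.
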